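\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ME}{\mathrm{ME}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Superposition for rational $\beta$]{Superposition of $\beta$-ensembles and Fisher--Hartwig averages for every rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every second eigenvalue in the union of two independent orthogonal ensembles is distributed as a unitary ensemble. We show that this theorem of Dyson, Gunson, Forrester and Rains is one member of a family indexed by the positive rationals. Superpose independent Jacobi, Laguerre or Gaussian ensembles with Dyson indices $2p/(p+q)$ and $2q/(p+q)$. Then, at finite size, every $(p+q)$th point has the joint law of every $q$th point of the ensemble with Dyson index $2p/q$. In particular, every ensemble with even $\beta$ is a decimated superposition. We prove a companion identity for averages with any number of Fisher--Hartwig singularities, and pass to the soft edge, where the Tracy--Widom law for even $\beta$ becomes a bilinear form in the counting probabilities of two processes with $\beta<2$. The proofs rest on a pairing of two multivalued averages whose monodromies cancel.
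\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The setting}
Given $\beta>0$ and a weight $W$ on an interval, let $\ME^\beta_N(W)$ be the law of $x_1<\dots<x_N$ with density proportional to
\begin{equation}\label{e:1}
\prod_{i<l}(x_l-x_i)^{\beta}\prod_{i=1}^NW(x_i).
\end{equation}
For $\beta=2$, Bothner and Shepherd \cite{BS} analyse the integrals
\begin{equation}\label{e:2}
D^\beta_N(t,\alpha,\xi):=\int_{x_1<\dots<x_N}\prod_{i<l}(x_l-x_i)^{\beta}\prod_{i=1}^NW(x_i)\,|x_i-t|^{\alpha}\,\xi^{\mathbf 1(x_i>t)}\,\d x_i,
\end{equation}
which carry a root singularity and a jump at a point $t$ near the soft edge. They extend a description by Painlev\'e transcendents due to Forrester and Witte \cite{FW}. Both treatments are tied to $\beta=2$, one through orthogonal polynomials and the other through Okamoto's $\tau$-functions. One would like to know what exact structure such averages have for other $\beta$.

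The oldest way to carry exact information from one Dyson index to another is to superpose and decimate. Dyson \cite{Dy} conjectured, and Gunson \cite{G} proved, that alternate points in the union of two independent circular ensembles with $\beta=1$ form one with $\beta=2$. Mehta and Dyson \cite{MD} showed that alternate points of a single such ensemble form one with $\beta=4$. Forrester and Rains \cite{FR} found the counterparts on the line. For instance,
\begin{equation}\label{e:3}
\mathrm{even}\Big(\ME^1_{M-1}\big(\e^{-x^2/2}\big)\cup\ME^1_{M}\big(\e^{-x^2/2}\big)\Big)=\ME^2_{M-1}\big(\e^{-x^2}\big).
\end{equation}
Forrester \cite{F} later extended the decimation of a single ensemble: every $p$th point of an ensemble with $\beta=2/p$ forms one with $\beta=2p$. To our knowledge, superposition has remained confined to $\beta=1$, where it rests on determinant identities.

In this paper we prove a superposition theorem for every rational $\beta$, and show that it persists in the presence of the singularities in \eqref{e:2}.

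\subsection{Standing assumptions}
Fix integers $p,q\geq1$ and put
\begin{equation*}
r:=p+q,\qquad a:=\frac pr,\qquad b:=\frac qr,\qquad\theta:=\frac pq,\qquad\text{so that}\quad a+b=1,\quad\theta=\frac ab.
\end{equation*}
The weights $(W,W_a,W_b)$ are taken from one row of the following table, where $A,B>\max(0,\theta-1)$. The last column is needed for Theorem \ref{T:2} only.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
&$W$&$W_a$&$W_b$&$\varpi(t,\alpha)$\\
\midrule
Jacobi&$x^{A-1}(1-x)^{B-1}$&$x^{bA-1}(1-x)^{bB-1}$&$x^{bA-2a}(1-x)^{bB-2a}$&$t^{-a(A+\alpha-2\theta)}(1-t)^{-a(B+\alpha-2\theta)}$\\
Laguerre&$x^{A-1}\e^{-x}$&$x^{bA-1}\e^{-bx}$&$x^{bA-2a}\e^{-bx}$&$t^{-a(A+\alpha-2\theta)}\e^{at}$\\
Gaussian&$\e^{-x^2}$&$\e^{-bx^2}$&$\e^{-bx^2}$&$\e^{at^2}$\\
\bottomrule
\end{tabular}
\end{center}
The supports are $(0,1)$, $(0,\infty)$ and $\mathbb R$. For points $t_1<\dots<t_n$ inside the support and integers $0\leq k_1\leq\dots\leq k_n\leq N$, the \emph{chamber} $\mathcal C_k$ consists of all $x_1<\dots<x_N$ with exactly $k_j$ points below $t_j$, for each $j$. Given $\vartheta>0$ and exponents $m_j>-1$, set
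\begin{equation}\label{e:4}
Z^{\vartheta}_{N,k}[W,m](t):=\int_{\mathcal C_k}\prod_{i<l}(x_l-x_i)^{2\vartheta}\prod_{i=1}^NW(x_i)\prod_{j=1}^n|x_i-t_j|^{m_j}\,\d x_i .
\end{equation}

\subsection{Main results}
We begin with the superposition theorem.

\begin{theo}\label{T:1}
Let $M\geq2$. Draw red points from $\ME^{2a}_{qM-1}(W_a)$ and, independently, blue points from $\ME^{2b}_{pM}(W_b)$. List their union as $z_1<\dots<z_{rM-1}$. Let $v_1<\dots<v_{qM-1}$ have law $\ME^{2\theta}_{qM-1}(W)$. Then
\begin{equation}\label{e:5}
\big(z_r,z_{2r},\dots,z_{(M-1)r}\big)\stackrel{d}{=}\big(v_q,v_{2q},\dots,v_{(M-1)q}\big).
\end{equation}
Moreover, the colours of the points on the left of \eqref{e:5} are independent of each other and of the positions of these points, and each is red with probability $b$.
\end{theo}

For $p=q=1$, \eqref{e:5} is the theorem of Forrester and Rains, including \eqref{e:3}. For $q=1$ the right hand side is the entire ensemble with $\beta=2p$. Thus the Gaussian symplectic ensemble consists of every third point in the union of independent Gaussian ensembles with $\beta=\frac43$ and $\beta=\frac23$. Likewise, $\beta=6$ consists of every fourth point in the union of $\beta=\frac32$ and $\beta=\frac12$.

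Next we insert Fisher--Hartwig singularities.

\begin{theo}\label{T:2}
Let $M_0,\dots,M_n\geq1$ be integers with sum $M$, and put $L_j:=M_0+\dots+M_{j-1}$ and $N:=qM-n-1$. Let $\alpha_1,\dots,\alpha_n>\theta-1$, and define
\begin{equation*}
k^*_j:=qL_j-j,\qquad K^*_j:=rL_j-j,\qquad
\mathcal P(t):=\prod_{j=1}^n\varpi(t_j,\alpha_j)\prod_{j<l}(t_l-t_j)^{-a(\alpha_j+\alpha_l-2\theta)}.
\end{equation*}
Then
\begin{equation}\label{e:6}
Z^{\theta}_{N,k^*}[W,\alpha](t)=C\,\mathcal P(t)\sum_{k+l=K^*}Z^{a}_{N,k}[W_a,b\alpha](t)\,Z^{b}_{pM,l}[W_b,b\alpha-2a](t),
\end{equation}
where $b\alpha-2a$ has entries $b\alpha_j-2a$. The constant $C>0$ does not depend on $t$, and it depends on $M_0,\dots,M_n$ only through $M$. In the Jacobi case it is given by \eqref{A:2}.
\end{theo}

Suppose $q=1$ and all $M_j=1$. Then $N=0$, and \eqref{e:6} evaluates a single integral in closed form. This special case is Forrester's generalization \cite{F} of the Dixon--Anderson integral \cite{Di,An}. For $q=n=1$, summing \eqref{e:6} over the values of $M_1$ gives a bilinear formula for \eqref{e:2} at every even $\beta$.

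\begin{cor}\label{C:1}
Let $q=1$, $W(x)=\e^{-x^2}$, $\alpha>p-1$ and $\xi\in\mathbb C$. Let $G^\vartheta_N(i;t,m)$ be the integral \eqref{e:4} with weight $\e^{-bx^2}|x-t|^m$ and exactly $i$ points above $t$, understood as zero if $i>N$. Then, with $C$ independent of $t$ and $\xi$,
\begin{equation*}
D^{2p}_N(t,\alpha,\xi)=C\e^{at^2}\sum_{k=0}^N\xi^k\sum_{i+j=(p+1)k+p}G^a_N(i;t,b\alpha)\,G^b_{p(N+2)}(j;t,b\alpha-2a).
\end{equation*}
\end{cor}

At $p=1$ the left hand side is, after rescaling, the Gaussian Hankel determinant of \cite{BS,FW}.

\subsection{A soft edge corollary}
Let $\mathcal A_\beta$ be the Airy$_\beta$ point process, listed from the top. Let $E_\beta(j;s)$ be the probability that it has exactly $j$ points above $s$, so that $F_\beta(s)=E_\beta(0;s)$ is the Tracy--Widom law in the normalization of \cite{RRV}.

\begin{cor}\label{C:2}
Let $\mathcal A_{2a}$ and $\mathcal A_{2b}$ be independent. The points of rank $r,2r,3r,\dots$ in $\mathcal A_{2a}\cup\theta^{-2/3}\mathcal A_{2b}$ have the joint law of the points of rank $q,2q,3q,\dots$ in $\mathcal A_{2p/q}$. In particular, for every integer $p\geq1$,
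\begin{equation}\label{e:7}
F_{2p}(s)=\sum_{i+j\leq p}E_{\frac{2p}{p+1}}(i;s)\,E_{\frac{2}{p+1}}\big(j;p^{\frac23}s\big).
\end{equation}
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{RRV}, the top points of $\ME^{2\vartheta}_N(\e^{-cx^2})$ converge jointly to those of $\mathcal A_{2\vartheta}$ under the map $x\mapsto2N^{2/3}(x/\sqrt{2\vartheta N/c}-1)$. For each of the three Gaussian ensembles in Theorem \ref{T:1}, $2\vartheta N/c=2pM+\mathcal O(1)$. So, under $x\mapsto2(qM)^{2/3}(x/\sqrt{2pM}-1)$, they converge to $\mathcal A_{2a}$, $\theta^{-2/3}\mathcal A_{2b}$ and $\mathcal A_{2\theta}$. The ranks in \eqref{e:5} are the same when counted from the top, and the claim follows as $M\to\infty$.
\end{proof}

By edge universality \cite{BEY}, Corollary \ref{C:2} also describes the edge limits of ensembles with regular one-cut potentials. For $p=2$ the left hand side of \eqref{e:7} is a known Painlev\'e-II expression, while the right hand side involves only $\beta=\frac43$ and $\beta=\frac23$.

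\subsection{Discussion and outline}
The integrals \eqref{e:4} are Coulomb gas conformal blocks \cite{DF}. The choice of the couplings $a,b,\theta$ was suggested by the blowup equations of Nakajima and Yoshioka \cite{NY}. These were interpreted as bilinear relations between Virasoro blocks in \cite{BFL,BFT} and applied to Painlev\'e $\tau$-functions in \cite{BSh}. Identity \eqref{e:6} may be regarded as a finite, resonant relative of those series identities, but our proof does not use them. The equations in Section \ref{sec2} are the null vector equations of \cite{BPZ}, known for Selberg-type integrals from \cite{K}. Summing over charges in order to control the monodromy of a degenerate field is an idea we know from \cite{ILT}.

The argument runs as follows. In Section \ref{sec2} we show that the average characteristic polynomial solves a linear equation whose solutions are spanned by the chamber integrals. In Sections \ref{sec3} and \ref{sec4} we pair the averages of $\prod(x_i-y)^{-a}$ over red points and of $\prod(x_i-y)^{-b}$ over blue points. Because $a+b=1$, a suitable pairing is single-valued in $y$, and Liouville's theorem evaluates it. This converts the equation with coupling $a$ into the one with coupling $\theta$. Sections \ref{sec5} and \ref{sec6} identify the resulting solution, and Appendix \ref{appA} computes $C$.

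We do not treat irrational $\beta$ or circular ensembles, and we take the soft edge limit only in the absence of root singularities. Until the end of Section \ref{sec6} all weights are of Jacobi type.

\section{Differential equations for the chamber integrals}\label{sec2}
Put $t_0=0$, $t_{n+1}=1$, $m_0=A-1$ and $m_{n+1}=B-1$, so that the weight in \eqref{e:4} is $\prod_{j=0}^{n+1}|x-t_j|^{m_j}$. In this section and the next, $A,B>0$ and $N$ are arbitrary. We call $t_0,\dots,t_{n+1}$ the marked points and write $\partial_j=\partial/\partial t_j$; the endpoints may be varied too. Let $\langle F\rangle_k$ be the integral \eqref{e:4} with an additional factor $F(x)$, and set
\begin{equation*}
Z_k:=\langle1\rangle_k,\qquad P_k(w):=\Big\langle\prod_i(w-x_i)\Big\rangle_k,\qquad R_k(y):=\Big\langle\prod_i(x_i-y)^{-\vartheta}\Big\rangle_k\quad(y\notin\mathbb R).
\end{equation*}
These are real analytic in the marked points and holomorphic in the $m_j$ for $\Re m_j>-1$.

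\begin{lem}\label{L:loop}
With primes denoting derivatives in $y$ and $w$ respectively, $R=R_k$ solves
\begin{equation}\label{d:1}
R''=\sum_{j=0}^{n+1}\frac{m_jR'+\vartheta\,\partial_jR}{y-t_j},
\end{equation}
and $P=P_k$ solves
\begin{multline}\label{d:2}
\vartheta w(1-w)P''+\Big[A(1-w)-Bw+\sum_{j=1}^n\frac{m_jw(1-w)}{w-t_j}\Big]P'\\
+N\Big(A+B+\sum_{j=1}^nm_j+\vartheta(N-1)\Big)P=\sum_{j=1}^n\frac{t_j(1-t_j)}{w-t_j}\,\partial_jP.
\end{multline}
\end{lem}
\begin{proof}
By analytic continuation we may assume that all $m_j>0$. Multiply the integrand of $R_k$ by $(y-x_i)^{-1}$, differentiate in $x_i$, sum over $i$ and integrate. There are no boundary terms, so the result is zero. The identities
\begin{equation*}
\sum_{i\neq l}\frac{2}{(y-x_i)(x_i-x_l)}=\sum_{i\neq l}\frac1{(y-x_i)(y-x_l)},\qquad
\frac1{(y-x)(x-t)}=\frac1{y-t}\Big(\frac1{y-x}+\frac1{x-t}\Big)
\end{equation*}
turn it into \eqref{d:1}. The same computation for $P_k$ gives $\vartheta P''+\sum_{j=0}^{n+1}(m_jP'-\partial_jP)/(w-t_j)=0$. Multiply this by $w(1-w)$, and use $w(1-w)/(w-t)=t(1-t)/(w-t)+1-w-t$. Translation and scaling give
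\begin{equation*}
\sum_{j=0}^{n+1}\partial_jP=-P',\qquad\sum_{j=0}^{n+1}t_j\partial_jP=N\Big(2+\vartheta(N-1)+\sum_{j=0}^{n+1}m_j\Big)P-wP',
\end{equation*}
and \eqref{d:2} follows.
\end{proof}

The chambers can be told apart by their orders of vanishing. For $1\leq j\leq n$ and $0<\epsilon<1$, let $t^{j,\epsilon}$ be obtained from $t$ by multiplying $t_1,\dots,t_j$ by $\epsilon$. Put
\begin{equation*}
\sigma_j(K):=K(A+m_1+\dots+m_j)+\vartheta K(K-1).
\end{equation*}

\begin{lem}\label{L:order}
Assume all exponents $m_j$ are nonnegative. The functions $Z_k$ are linearly independent, and $Z_k(t^{j,\epsilon})=\mathcal O(\epsilon^{\sigma_j(k_j)})$ as $\epsilon\downarrow0$. If $\sum_k\gamma_kZ_k(t^{j,\epsilon})=\mathcal O(\epsilon^{\sigma})$ for every fixed $t$, then $\gamma_k=0$ whenever $\sigma_j(k_j)<\sigma$. The mirror images of these statements under $x\mapsto1-x$ hold as well.
\end{lem}
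\begin{proof}
Rescale the first $k_j$ variables by $\epsilon$. By dominated convergence,
\begin{equation}\label{d:3}
\epsilon^{-\sigma_j(k_j)}Z_k(t^{j,\epsilon})\longrightarrow Z^{\mathrm{in}}(t_1,\dots,t_j)\,Z^{\mathrm{out}}(t_{j+1},\dots,t_n)\prod_{l>j}t_l^{m_lk_j}.
\end{equation}
Here $Z^{\mathrm{in}}$ is a chamber integral for $k_j$ points on $(0,t_j)$, and $Z^{\mathrm{out}}$ is one for $N-k_j$ points on $(0,1)$, with $A$ replaced by $A+m_1+\dots+m_j+2\vartheta k_j$. Each has fewer than $n$ interior marked points. By induction on $n$, the limits \eqref{d:3} with a given value of $k_j$ are therefore linearly independent. Since $\sigma_j$ is increasing, a nontrivial combination $\sum\gamma_kZ_k$ has exact order $\min\{\sigma_j(k_j):\gamma_k\neq0\}$ for some $t$. This completes the induction and proves all claims.
\end{proof}

\begin{prop}\label{P:rank}
Assume all exponents $m_j$ are nonnegative. Every solution of \eqref{d:2} which is a polynomial of degree at most $N$ in $w$, and real analytic on $0<t_1<\dots<t_n<1$, is a linear combination of the $P_k$.
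\end{prop}
\begin{proof}
There are $\binom{N+n}{n}$ chambers, and the $P_k$ are independent because their leading coefficients are the $Z_k$. So it suffices to bound the dimension of the solution space by $\binom{N+n}n$.

Expand a solution in powers of $s=t-t^\circ$ at a fixed point $t^\circ$. Its lowest nonzero homogeneous term $G(w;s)$ satisfies
\begin{equation}\label{d:4}
\sum_{j=1}^n\frac{\tau_j}{w-t_j^\circ}\frac{\partial G}{\partial s_j}=0,\qquad\tau_j:=t_j^\circ(1-t^\circ_j).
\end{equation}
Hence it is enough to count the polynomial solutions of \eqref{d:4} of degree at most $N$ in $w$. Any such solution is a polynomial in the linear forms
\begin{equation*}
u_j:=(w-t_j^\circ)\frac{s_j}{\tau_j}-(w-t_n^\circ)\frac{s_n}{\tau_n},\qquad1\leq j<n,
\end{equation*}
with coefficients rational in $w$. These forms are linearly independent at every $w\in\mathbb C$, so the coefficients have no poles. Their leading terms at $w=\infty$ are independent too, so the coefficient of a monomial of degree $d$ has degree at most $N-d$. Thus $G$ is a polynomial of total degree at most $N$ in the $n$ quantities $w,u_1,\dots,u_{n-1}$, which gives the bound.
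\end{proof}

\section{Local analysis of the auxiliary integrals}\label{sec3}
Let $0<\vartheta<1$, and write $R_k^\pm$ for $R_k$ on $\pm\Im y>0$, using principal branches. On the real axis the integrand of $R_k^\pm$ has phase $\e^{\pm\im\pi\vartheta\,\#\{i:\,x_i<y\}}$. We allow an extra factor $Q(x)=\prod_i(w-x_i)$ in the integrand, where $w>1$; otherwise $Q=1$. When this factor is present, $w$ counts as one more marked point, with exponent $1$, in \eqref{d:1} and in the sum $\sum m$ of all exponents. It produces no singularity at $y=w$, because $R_k$ is a polynomial in $w$.

We use the classical regularity theorem for integrals of products of powers of linear forms over chambers \cite{N,L,De}, see also \cite{AK}, in the following form.
\begin{quote}
The functions $R_k^\pm$ continue analytically along every path in $y$ that avoids $t_0,\dots,t_{n+1}$. Near $y=t_j$ or $y=\infty$, each branch is a finite sum of terms $\eta^\rho(\log\eta)^lh$. Here $\eta$ is $t_j-y$ or $1/y$, the exponents $\rho$ are constant, and $h$ is holomorphic in $\eta$ and in the marked points.
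\end{quote}

Near $y=t_j$ put $\eta=t_j-y$, and let $\eta_\pm^\lambda$ be the principal power on $\pm\Im y>0$. Its boundary value is $|\eta|^\lambda$ for $y<t_j$ and $\e^{\mp\im\pi\lambda}|\eta|^\lambda$ for $y>t_j$. Let $e_j$ be the $j$th unit vector, and put
\begin{equation*}
\lambda_j:=m_j+1-\vartheta.
\end{equation*}

\begin{prop}\label{P:local}
Suppose that $\lambda=\lambda_j$ is positive and not an integer. For $1\leq j\leq n$ we have, near $y=t_j$,
\begin{equation}\label{l:1}
R_k^\pm=\e^{\pm\im\pi\vartheta k_j}f_k+\eta_\pm^{\lambda}\Big(\e^{\pm\im\pi\vartheta k_j}g_k-\e^{\pm\im\pi m_j}\e^{\pm\im\pi\vartheta(k_j-1)}g_{k-e_j}\Big),
\end{equation}
where $g_k=0$ unless both $k$ and $k+e_j$ label chambers. Near $t_0$ and $t_{n+1}$ we have, respectively,
\begin{equation}\label{l:2}
R_k^\pm=f_k+\eta_\pm^\lambda g_k,\qquad\qquad R^\pm_k=\e^{\pm\im\pi\vartheta N}\big(f_k+\e^{\pm\im\pi\lambda}\eta_\pm^\lambda g_k\big).
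\end{equation}
In all cases $f_k$ and $g_k$ are holomorphic in $y$ and the marked points, and are real for real arguments. At $y=t_j$ they satisfy
\begin{equation}\label{l:3}
m_jf_k'+\vartheta\,\partial_jf_k=0,\qquad(2\lambda-m_j)g_k'-\vartheta\,\partial_jg_k=\lambda g_k\sum_{l\neq j}\frac{m_l}{t_j-t_l}.
\end{equation}
The value $f_k(t_j)$ is $\langle Q\prod_i|x_i-t_j|^{-\vartheta}\rangle_k$. For $j\leq n$, the value $g_k(t_j)$ is $\Gamma(m_j+1)\Gamma(-\lambda)/\Gamma(\vartheta)$ times the same integral with the first point above $t_j$ frozen at $t_j$ and its factor $|x-t_j|^{m_j-\vartheta}$ omitted.
\end{prop}
\begin{proof}
Insert the expansion from the regularity theorem into \eqref{d:1}. Since $\partial_j\eta=1$, the indicial polynomial is $\rho(\rho-\lambda)$. Its roots do not differ by an integer. As in the method of Frobenius, there are therefore no logarithms, and $R_k^+$ is a sum of two solutions of the forms $f$ and $\eta_+^\lambda g$. A solution of either form is determined by the value of $f$, respectively $g$, at $y=t_j$, as a function of the marked points. The coefficients of $\eta^{-1}$ and $\eta^{\lambda-1}$ in \eqref{d:1} give \eqref{l:3}.

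It remains to find the two leading coefficients. The regular one is $R_k^+(t_j)$, which has the stated value and phase. For the singular one, fix an integer $L>\lambda$ and evaluate $\partial_y^LR_k^+$ at $y=t_j+\im\epsilon$. A variable whose factor is differentiated $L_i$ times contributes $\mathcal O(\epsilon^{\min(0,\lambda-L_i)})$. So only the terms in which all derivatives fall on one variable reach the order $\epsilon^{\lambda-L}$. Rescale that variable as $t_j+\epsilon\zeta$. The remaining variables are dominated by the integrable factors $|x-t_j|^{m_j-\vartheta}$, and we are left with
\begin{equation*}
\int_0^\infty\zeta^{m_j}\partial_y^L(\zeta-y)^{-\vartheta}\d\zeta=\frac{\Gamma(m_j+1)\Gamma(-\lambda)}{\Gamma(\vartheta)}\,\partial_y^L(-y)^\lambda,\qquad\Im y>0,
\end{equation*}
if the variable lies above $t_j$. If it lies below, the integral of $|\zeta|^{m_j}\partial_y^L(\zeta-y)^{-\vartheta}$ over $\zeta<0$ is $-\e^{\im\pi m_j}$ times the same expression. The other variables contribute the phases $\e^{\im\pi\vartheta k_j}$ and $\e^{\im\pi\vartheta(k_j-1)}$ in the two cases.

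This is \eqref{l:1} for $R^+_k$ at the level of leading coefficients. By induction on $k_j$, each frozen integral is the leading coefficient of a singular solution, which defines $g_k$. Uniqueness now gives \eqref{l:1} for $R_k^+$ and shows that $f_k,g_k$ are real. Complex conjugation gives $R^-_k$. At an endpoint only one side contributes, which yields \eqref{l:2}.
\end{proof}

\begin{lem}\label{L:inf}
Put $\kappa_1=-\vartheta N$ and $\kappa_2=\vartheta(N-2)+1+\sum m$. If $\kappa_2-\kappa_1\notin\mathbb Z$, then near $y=\infty$ every branch of $R_k^\pm$ has the form $y^{\kappa_1}h_1+y^{\kappa_2}h_2$, with $h_1,h_2$ holomorphic in $1/y$ and the marked points.
\end{lem}
\begin{proof}
With sums over all marked points, every branch satisfies $\sum\partial_jR=-R'$ and $\sum t_j\partial_jR=dR-yR'$, where $d=N(1+\vartheta(N-2)+\sum m)$. Expand the right hand side of \eqref{d:1} in powers of $1/y$ and use these relations. The indicial equation is $\kappa^2+\kappa(2\vartheta-1-\sum m)-\vartheta d=0$, whose roots are $\kappa_1$ and $\kappa_2$.
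\end{proof}

\section{The bilinear identity}\label{sec4}
We treat two cases together. In both, the red system has coupling $a$, weight $W_a$ and $N$ points. The blue system has coupling $b$, weight $W_b$ and $pM$ points.
\begin{itemize}
\item[(W)] \emph{Walls.} Here $N=qM-1$ and all interior exponents vanish. The function $c:\mathbb Z^n\to\mathbb R$ is arbitrary, except that $c(K)$ depends only on $\lfloor K_1/r\rfloor,\dots,\lfloor K_n/r\rfloor$.
\item[(S)] \emph{Singularities.} Here $N=qM-n-1$, the interior exponents are $b\alpha_j$ (red) and $b\alpha_j-2a$ (blue), and $c$ is the indicator function of $K^*$.
\end{itemize}
Define
\begin{equation}\label{b:1}
\Psi(w;t):=\sum_{k,l}c(k+l)\,P_k^{\mathrm{red}}(w)\,Z_l^{\mathrm{blue}}.
\end{equation}
On bilinear expressions of this kind, let $\partial_j^a$ differentiate only the red factors and $\partial^b_j$ only the blue ones. Put
\begin{equation}\label{b:2}
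D_j:=a\,\partial_j^a-b\,\partial_j^b,\qquad\text{so that}\qquad\partial^a_j=b\,\partial_j+D_j,\qquad\partial_j^b=a\,\partial_j-D_j.
\end{equation}
For $S\subset\{1,\dots,n\}$ let $D_S:=\prod_{j\in S}D_j$. Our aim is the following.

\begin{prop}\label{P:key}
In case \textnormal{(W)}, $D_S\Psi=0$ for all nonempty $S$. In case \textnormal{(S)}, $D_j\Psi=b\,\Psi\,\partial_j\log\mathcal P$ for $1\leq j\leq n$.
\end{prop}

Both statements are analytic in $A,B$ and $\alpha$. In the proof we may therefore take these parameters large and generic, and $w>1$.

\subsection{The pairing}
Let $R_k^\pm$ be the integrals of Section \ref{sec3} for the red system, with the factor $Q=\prod(w-x_i)$, and with the exponent at $0$ raised by $a$. Let $\tilde R^\pm_l$ be those for the blue system, with one additional point, and with the exponent at $0$ lowered by $b$. Tildes will always refer to this modified blue system. The local exponents are as follows.
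\begin{center}
\begin{tabular}{lcccc}
\toprule
&$t_0=0$&$t_j$, case (W)&$t_j$, case (S)&$t_{n+1}=1$\\
\midrule
$\lambda_j$&$bA$&$b$&$b\alpha_j-a+1$&$bB-a$\\
$\tilde\lambda_j$&$bA-1$&$a$&$b\alpha_j-a$&$bB-a$\\
$\ell_j$&$bA-1$&$0$&$b\alpha_j-a$&$bB-a$\\
\bottomrule
\end{tabular}
\end{center}
The last row defines the numbers $\ell_j$. Put $\Pi(y):=\prod_{j=0}^{n+1}|y-t_j|^{\ell_j}$ and $\ell:=\sum_j\ell_j$. By generic we mean that $\ell$ is irrational and that no $\lambda_j,\tilde\lambda_j$ is an integer.

For $y\in(t_i,t_{i+1})$, $0\leq i\leq n$, define
\begin{equation}\label{b:3}
\Phi(y):=\Im\Big[\varepsilon_i\sum_{k,l}c(k+l-\chi^i)\,R_k^+(y)\,\tilde R^-_l(y)\Big].
\end{equation}
Here $\chi^i_j=1$ if $y<t_j$ and $\chi^i_j=0$ otherwise. The phase $\varepsilon_i$ is $1$ in case (W) and $\e^{\im\pi ai}$ in case (S). The complex conjugate of $R^+_k\tilde R_l^-$ is $R_k^-\tilde R^+_l$. So, on each interval, $\Phi$ is a bilinear combination of the $R^\pm_k$ and $\tilde R^\mp_l$, and it continues analytically along all paths avoiding $t_0,\dots,t_{n+1}$.

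We need the product of two expansions \eqref{l:1}. Fix $1\leq j\leq n$ and freeze the other components of $k$ and $l$. Let $\gamma(K)$ denote the coefficient $c(k+l-\chi^i)$ as a function of $K=k_j+l_j$. Since $a+b=1$, we have $\e^{\im\pi(ak_j-bl_j)}=(-1)^{l_j}\e^{\im\pi aK}$. Shifting indices, we find that the sum in \eqref{b:3} equals
\begin{equation}\label{b:4}
\begin{split}
\sum_{k,l}(-1)^{l_j}\e^{\im\pi aK}\Big\{&\gamma(K)f_k\tilde f_l+\eta_+^{\lambda}\big[\gamma(K)-\e^{\im\pi m}\gamma(K+1)\big]g_k\tilde f_l+\eta_-^{\tilde\lambda}\big[\gamma(K)-\e^{-\im\pi\tilde m}\gamma(K+1)\big]f_k\tilde g_l\\
&+\eta_+^\lambda\eta_-^{\tilde\lambda}\big[\gamma(K)-(\e^{\im\pi m}+\e^{-\im\pi\tilde m})\gamma(K+1)+\e^{\im\pi(m-\tilde m)}\gamma(K+2)\big]g_k\tilde g_l\Big\},
\end{split}
\end{equation}
where $m,\tilde m,\lambda,\tilde\lambda$ are the exponents at $t_j$. All cancellations below take place in the numerical coefficients of \eqref{b:4}. Hence they persist when the red and the blue factors are differentiated separately.

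\begin{lem}\label{L:wall}
In case \textnormal{(W)}, every $D_S\Phi$ is analytic across $t_j$, and it vanishes at $y=t_j$ if $j\in S$.
\end{lem}
\begin{proof}
Here $m=\tilde m=0$, $\lambda=b$ and $\tilde\lambda=a$. Regarding $c$ as a function of its $j$th argument, we have $\gamma(K)=c(K-1)$ for $y<t_j$ and $\gamma(K)=c(K)$ for $y>t_j$. The difference $\delta(K):=c(K+1)-c(K)$ vanishes unless $r$ divides $K+1$, in which case $a(K+1)$ is an integer. We take imaginary parts in \eqref{b:4}, omitting the sign $(-1)^{l_j}$.

The coefficient of $f\tilde f$ gives $\sin(\pi aK)c(K-1)$ on the left of $t_j$ and $\sin(\pi aK)c(K)$ on the right. These agree.

On the left, the coefficients of $g\tilde f$ and $f\tilde g$ are real multiples of $\e^{\im\pi aK}\delta(K-1)$. On the right they are real multiples of $\e^{\im\pi a(K+1)}\delta(K)$, because $\e^{-\im\pi b}=-\e^{\im\pi a}$. All of these are real, so the mixed terms drop out.

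The coefficient of $g\tilde g$ on the left gives
\begin{equation*}
\eta\,\Im\big[\e^{\im\pi aK}(\delta(K)-\delta(K-1))\big]=\eta\sin(\pi aK)\,\delta(K).
\end{equation*}
On the right, $\eta_+^b\eta_-^a=\e^{2\pi\im a}\eta$, and we get
\begin{equation*}
\eta\,\Im\big[\e^{\im\pi a(K+2)}(\delta(K+1)-\delta(K))\big]=-\eta\sin(\pi a(K+2))\,\delta(K)=\eta\sin(\pi aK)\,\delta(K).
\end{equation*}

So $\Phi$ is, on both sides, the same combination of the products $f_k\tilde f_l$ and $\operatorname{sgn}(\eta)(|\eta|^bg_k)(|\eta|^a\tilde g_l)=\eta g_k\tilde g_l$. When $D_j$ acts on a product of the second kind, the derivatives of the two powers contribute $(ab-ba)g_k\tilde g_l=0$, which leaves $\eta D_j(g_k\tilde g_l)$. By \eqref{l:3}, $\partial_jf_k$ and $\partial_j\tilde f_l$ vanish at $y=t_j$. The operators $D_i$ with $i\neq j$ preserve these properties.
\end{proof}

\begin{lem}\label{L:sing}
In case \textnormal{(S)}, put $\nu=\ell_j$. On both sides of $t_j$,
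\begin{equation}\label{b:5}
\Phi=|y-t_j|^{\nu}H(y),\qquad H=\pm\sin(\pi\nu)\sum_{k+l\,:\,k_j+l_j=K_j^*}(-1)^{l_j}\big[f_k\tilde g_l+(y-t_j)g_k\tilde f_l\big],
\end{equation}
with the same sign; the other components of $k+l$ are those prescribed in \eqref{b:3}. Moreover,
\begin{equation}\label{b:6}
\frac{D_j\Phi}{|y-t_j|^\nu}=\frac{b\nu H}{y-t_j}-(\nu+a)H'+\nu H\sum_{i\neq j}\frac{\ell_i-a}{t_j-t_i}+\mathcal O(y-t_j).
\end{equation}
\end{lem}
\begin{proof}
Here $\lambda=\nu+1$, $\tilde\lambda=\nu$, $m=\nu+a$ and $\tilde m=\nu-a$. The function $\gamma$ is the indicator of a single value $K^\circ$, equal to $K_j^*+1$ on the left of $t_j$ and to $K^*_j$ on the right. On both sides $\varepsilon_i\e^{\im\pi aK^\circ}=(-1)^{pL_j}$. Apart from this sign and $(-1)^{l_j}$, the nonzero coefficients in \eqref{b:4} are these.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&$f\tilde f$&$\eta_+^{\nu+1}g\tilde f$&$\eta_-^\nu f\tilde g$&$\eta_+^{\nu+1}\eta_-^\nu g\tilde g$\\
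\midrule
$K=K^\circ$&$1$&$1$&$1$&$1$\\
$K=K^\circ-1$&&$-\e^{\im\pi\nu}$&$-\e^{-\im\pi\nu}$&$-2\cos\pi\nu$\\
$K=K^\circ-2$&&&&$1$\\
\bottomrule
\end{tabular}
\end{center}
The first and last columns are real on both sides. On the left the powers of $\eta$ are real, and the second row has imaginary part $\sin(\pi\nu)|\eta|^\nu(f\tilde g-|\eta|g\tilde f)$. On the right the second row is real, and the first row has imaginary part $\sin(\pi\nu)|\eta|^\nu(f\tilde g+|\eta|g\tilde f)$. This is \eqref{b:5}.

Write $H=H_0+(y-t_j)H_1$ according to the two kinds of terms. We have $\tilde m_i=\ell_i-a$ at every marked point, and $2\nu-\tilde m=\nu+a$. So \eqref{l:3} gives, at $y=t_j$,
\begin{equation*}
a\,\partial_jf_k=-(\nu+a)f_k',\qquad b\,\partial_j\tilde g_l=(\nu+a)\tilde g_l'-\nu\tilde g_l\,\Sigma,\qquad\Sigma:=\sum_{i\neq j}\frac{\ell_i-a}{t_j-t_i}.
\end{equation*}
The power $|\eta|^\nu$ belongs to the blue factor in the terms of $H_0$, and $|\eta|^{\nu+1}$ belongs to the red factor in those of $H_1$. Hence the left hand side of \eqref{b:6} equals
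\begin{equation*}
\frac{b\nu H_0}{y-t_j}-(\nu+a)H_0'+\nu H_0\Sigma-a(\nu+1)H_1+\mathcal O(y-t_j).
\end{equation*}
Substitute $H_0=H-(y-t_j)H_1$. The coefficient of $H_1$ becomes $-b\nu+(\nu+a)-a(\nu+1)=0$.
\end{proof}

\subsection{The endpoints and infinity}
At $y=0$ we insert \eqref{l:2}. Since $\lambda_0-\tilde\lambda_0=1$, the terms $f\tilde f$ and $g\tilde g$ are real and drop out. Thus $\Phi$ is $y^{\ell_0}$ times a holomorphic function, whose value at $0$ comes from the terms $f_k\tilde g_l$ alone.

By Proposition \ref{P:local}, $f_k(0)=P_k^{\mathrm{red}}(w)$, since the factor $x^{-a}$ restores the original red exponent. In $\tilde g_l(0)$ the additional blue point is frozen at $0$. This multiplies the weight of each of the other blue points by $x^{2b-b}$, which restores the original blue exponent. The frozen point lies below every $t_j$, which compensates for the shift $\chi^0$ in \eqref{b:3}, and it contributes its own weight. Therefore
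\begin{equation}\label{b:7}
\Phi(y)=C_0\,y^{\ell_0}\Big(\Psi\prod_{j=1}^nt_j^{\tilde m_j}+\mathcal O(y)\Big),
\end{equation}
where $C_0\neq0$ is independent of $t$, and the product belongs to the blue factor.

At $y=1$ the overall phase is $\varepsilon_n\e^{\im\pi(aN-b(pM+1))}$, which equals $-1$ in both cases because $aq=bp$. Since $\lambda_{n+1}=\tilde\lambda_{n+1}$, the terms $f\tilde f$ and $g\tilde g$ are again real. So $\Phi$ is $(1-y)^{\ell_{n+1}}$ times a holomorphic function.

At infinity we use Lemma \ref{L:inf}. In case (W), where $\ell=bA+bB-1-a$,
\begin{align*}
\kappa_1&=-a(qM-1),&\kappa_2&=a(qM-3)+2+(bA-b)+(bB-1),\\
\tilde\kappa_1&=-b(pM+1),&\tilde\kappa_2&=b(pM-1)+1+(bA-1-a)+(bB-2a),
\end{align*}
and hence
\begin{equation}\label{b:8}
\kappa_1+\tilde\kappa_2=\kappa_2+\tilde\kappa_1=\ell .
\end{equation}
In case (S) each of the three quantities in \eqref{b:8} increases by $b\sum\alpha_j-an$, so \eqref{b:8} remains true. The other two exponents are $\kappa_1+\tilde\kappa_1\in\mathbb Q$ and $\kappa_2+\tilde\kappa_2\in2\ell+\mathbb Q$.

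\subsection{Proof of Proposition \ref{P:key}}
By Lemmas \ref{L:wall} and \ref{L:sing} and the behaviour at the endpoints, $\Phi/\Pi$ extends holomorphically to a neighbourhood of $[0,1]$. It also continues along every path in $\mathbb C\setminus\{t_0,\dots,t_{n+1}\}$. The fundamental group of this domain is generated by loops in that neighbourhood, so $\Phi/\Pi$ is entire.

Near infinity, by \eqref{b:8}, $\Phi/\Pi$ is the sum of a holomorphic function of $1/y$ and two terms whose exponents lie in $-\ell+\mathbb Q$ and $\ell+\mathbb Q$. Since $\ell$ is irrational and the sum is single-valued, these two terms vanish. By Liouville's theorem $\Phi/\Pi$ is constant.

In case (W) the same argument shows that $D_S\Phi/\Pi$ is constant. If $S$ is nonempty, it vanishes at some $t_j$ by Lemma \ref{L:wall}, and hence identically. Now \eqref{b:7}, with $\tilde m_j=0$, gives $D_S\Psi=0$.

In case (S) the same argument shows that $D_j\Phi/\Pi$ is rational and bounded at infinity, with at most one pole, a simple one at $t_j$. So it is determined by \eqref{b:6}, in which $H$ is a constant multiple of $\prod_{i\neq j}|y-t_i|^{\ell_i}$. Using $\nu(\ell_i-a)-(\nu+a)\ell_i=-a(\nu+\ell_i)$, we obtain
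\begin{equation*}
D_j\Phi=\Big(\frac{b\ell_j}{y-t_j}-a\sum_{i\neq j}\frac{\ell_j+\ell_i}{t_j-t_i}\Big)\Phi,
\end{equation*}
the sum being over $0\leq i\leq n+1$. Let $y\downarrow0$ and use \eqref{b:7}. The product there contributes $-b\tilde m_j/t_j$ to $D_j$, and $\tilde m_j-\ell_j=-a$. Thus
\begin{equation*}
D_j\Psi=-a\Big(\frac b{t_j}+\sum_{i\neq j}\frac{\ell_j+\ell_i}{t_j-t_i}\Big)\Psi
=-ab\bigg(\frac{A+\alpha_j-2\theta}{t_j}+\frac{B+\alpha_j-2\theta}{t_j-1}+\sum_{\substack{1\leq i\leq n\\ i\neq j}}\frac{\alpha_j+\alpha_i-2\theta}{t_j-t_i}\bigg)\Psi,
\end{equation*}
which is $b\,\Psi\,\partial_j\log\mathcal P$.\qed

\begin{cor}\label{C:eq}
In case \textnormal{(W)}, $\Psi$ solves \eqref{d:2} with coupling $\theta$, endpoint parameters $A,B$ and $m_j=0$. In case \textnormal{(S)}, $\mathcal P\Psi$ solves \eqref{d:2} with coupling $\theta$, endpoint parameters $A,B$ and $m_j=\alpha_j$.
\end{cor}
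\begin{proof}
By \eqref{b:1}, $\Psi$ solves \eqref{d:2} with the red parameters and with $\partial_j^a$ in place of $\partial_j$. By \eqref{b:2} and Proposition \ref{P:key}, $\partial_j^a\Psi$ equals $b\,\partial_j\Psi$ in case (W) and $b\,\mathcal P^{-1}\partial_j(\mathcal P\Psi)$ in case (S). The left hand side of \eqref{d:2} is linear in $(\vartheta,A,B,m_j)$, and the red parameters are $b$ times the asserted ones. Divide by $b$.
\end{proof}

\section{The superposition - proof of Theorem \ref{T:1}}\label{sec5}
The assertions are analytic in $A$ and $B$, so we may assume that both are large. Let $K_j$ be the number of points of the superposition below $t_j$, and $k_j$ the number of the $v_i$ below $t_j$.

\begin{proof}[Proof of \eqref{e:5}]
Fix $\mu\in\{0,\dots,M-1\}^n$, and let $c$ be the indicator of the set where $\lfloor K_j/r\rfloor=\mu_j$ for all $j$. By Corollary \ref{C:eq} and Proposition \ref{P:rank}, $\Psi$ is a combination of the $P_k$ with coupling $\theta$. Compare the coefficients of $w^N$ and divide by the normalizing constants, which do not depend on $t$. This gives constants $\gamma^\mu_k$ such that
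\begin{equation}\label{s:1}
\mathbb P\big(\lfloor K_j/r\rfloor=\mu_j\ \text{for all }j\big)=\sum_k\gamma_k^\mu\,\mathbb P\big(v\in\mathcal C_k\big)\qquad\text{for all }t.
\end{equation}

Replace $t$ by $t^{j,\epsilon}$. On the left at least $r\mu_j$ points lie below $\epsilon t_j$. By Lemma \ref{L:order}, applied to the red and the blue ensemble, each such point costs a factor $\epsilon^{bA}$, up to a bounded correction of the total exponent. Since $br=q$, the left hand side of \eqref{s:1} is $\mathcal O(\epsilon^{q\mu_jA-C_1})$, with $C_1$ independent of $A$ and $B$. For coupling $\theta$ we have $\sigma_j(k_j)\leq k_jA+C_1$, after increasing $C_1$. If $A>2C_1$, Lemma \ref{L:order} shows that $\gamma_k^\mu=0$ unless $k_j\geq q\mu_j$.

On the event in \eqref{s:1} at least $r(M-1-\mu_j)$ points lie above $t_j$. For large $B$, the mirror argument shows that $\gamma^\mu_k=0$ unless $N-k_j\geq q(M-1-\mu_j)$, that is, $k_j\leq q\mu_j+q-1$. So $\gamma^\mu$ is supported on the set where $\lfloor k_j/q\rfloor=\mu_j$ for all $j$.

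Now sum \eqref{s:1} over $\mu$. The left hand side is $1$, so $\sum_\mu\gamma_k^\mu=1$ by linear independence. The supports are disjoint, and therefore $\gamma^\mu$ is the indicator of the set just described. We have shown that $(\lfloor K_j/r\rfloor)_j$ and $(\lfloor k_j/q\rfloor)_j$ have the same law, for all $n$ and $t$. These are the counting functions of the two sides of \eqref{e:5}.
\end{proof}

\begin{proof}[Proof of the statement on colours]
Take $n=M-1$, and let $c$ be the indicator of the set where $K_j\geq jr$ for all $j$. After normalization, the coefficient of $w^N$ in $\Psi$ is
\begin{equation*}
\Psi_0(t)=\mathbb P(z_{jr}\leq t_j\ \text{for all }j).
\end{equation*}
The derivative $\partial_j^a$ places a red point at $t_j$, and $c$ jumps exactly when that point has rank $jr$. The same holds for $\partial_j^b$ and a blue point. So the joint density of $(z_{jr})_j$, on the event that $z_{jr}$ is red precisely for $j\in S$, is $\prod_{j\in S}\partial_j^a\prod_{j\notin S}\partial^b_j\,\Psi_0$. By \eqref{b:2} and Proposition \ref{P:key} this equals $b^{|S|}a^{n-|S|}\,\partial_1\cdots\partial_n\Psi_0$.
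\end{proof}

\section{The singular averages - proof of Theorem \ref{T:2}}\label{sec6}
By analyticity we may assume that all $\alpha_j\geq2\theta$, and that $A,B$ are large in terms of $\alpha$. Let $\Psi_0$ be the sum in \eqref{e:6}, which is the coefficient of $w^N$ in $\Psi$ in case (S). By Corollary \ref{C:eq} and Proposition \ref{P:rank},
\begin{equation*}
\mathcal P\,\Psi_0=\sum_k\gamma_k\,Z^\theta_{N,k}[W,\alpha]
\end{equation*}
with constants $\gamma_k$. At $t^{j,\epsilon}$ we have $\Psi_0=\mathcal O(\epsilon^{bK_j^*A-C_1})$ and $\mathcal P=\mathcal O(\epsilon^{-ajA-C_1})$, with $C_1$ independent of $A$ and $B$. Since
\begin{equation*}
bK_j^*-aj=qL_j-j=k_j^*,
\end{equation*}
Lemma \ref{L:order} shows that $\gamma_k=0$ unless $k_j\geq k^*_j$. The mirror argument gives $N-k_j\geq q(M-L_j)-(n+1-j)$, that is, $k_j\leq k_j^*$. So only the chamber $k^*$ occurs. As both sides are positive, \eqref{e:6} holds in the Jacobi case with some $C>0$ independent of $t$. Appendix \ref{appA} evaluates $C$ and shows that it depends on the $M_j$ only through $M$.

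It remains to derive the other two rows of the table, for both theorems. For the Laguerre row, substitute $x\mapsto x/B$ and let $B\to\infty$. For the Gaussian row, put $A=B$, substitute $x\mapsto\frac12(1+x/\sqrt A)$ and let $A\to\infty$. Make the same substitution in $t$. After removing constant factors, which do not depend on the chamber, the three weights and $\varpi$ converge to the entries of the table, and all integrals converge by dominated convergence. The three ensembles converge in total variation, which gives Theorem \ref{T:1}. In \eqref{e:6} all rescaled integrals have positive limits, so the rescaled constant has one too. This gives Theorem \ref{T:2}.\qed

\appendix
\section{The constant in \eqref{e:6}}\label{appA}
Define
\begin{equation*}
h(X):=\frac{\Gamma(1+b(X-\theta))}{\Gamma(1+X-\theta)},\qquad
\varrho(X):=\prod_{i=0}^{q-1}\frac{\Gamma(X+i\theta)}{\Gamma(bX+ia)}\prod_{i=1}^p\frac1{\Gamma(bX+ib)}.
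\end{equation*}
The relations $b=1-a$ and $pb=qa$, together with $\Gamma(z+1)=z\Gamma(z)$, give $\varrho(X+1)=b^{-q}\varrho(X)$. So $b^{qX}\varrho(X)$ is periodic, and Stirling's formula then forces it to be constant:
\begin{equation}\label{A:1}
\varrho(X)=c_0\,b^{-qX},\qquad c_0:=\lim_{X\to0}\varrho(X).
\end{equation}
Put $\varkappa:=c_0^2\,b^{pq}\,\Gamma(b)^p\big(\Gamma(a)/\Gamma(\theta)\big)^q$. We claim that, in the Jacobi case,
\begin{equation}\label{A:2}
C=\frac{\varkappa^M}{\big(b\,h(2\theta)\big)^{n+1}}\,\frac{h(A)\,h(B)\prod_{j=1}^nh(\alpha_j)}{h\big(A+B+\sum_j\alpha_j+2\theta N\big)}.
\end{equation}

For $n=0$ the integrals in \eqref{e:6} are given by Selberg's formula \cite{S},
\begin{equation*}
S_N^\vartheta(A,B)=\prod_{i=0}^{N-1}\frac{\Gamma(A+i\vartheta)\Gamma(B+i\vartheta)\Gamma((i+1)\vartheta)}{\Gamma(A+B+(N-1+i)\vartheta)\Gamma(\vartheta)}.
\end{equation*}
So $C$ equals
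\begin{equation*}
s_M(A,B):=\frac{S^\theta_{qM-1}(A,B)}{S^a_{qM-1}(bA,bB)\,S^b_{pM}(bA+b-a,bB+b-a)}.
\end{equation*}
Put $U(X):=\prod_{i=0}^{M-1}\varrho(X+ip)$ and $Y:=A+B+(qM-2)\theta$. Grouping the four families of Gamma functions gives
\begin{equation*}
s_M(A,B)=\frac{\Gamma(b)^{pM}}{b^2}\Big(\frac{\Gamma(a)}{\Gamma(\theta)}\Big)^{qM-1}\frac{h(A)h(B)}{h(Y+qM\theta)}\,\frac{U(A-\theta)U(B-\theta)U(0)}{U(Y)}.
\end{equation*}
By \eqref{A:1} the last quotient is $c_0^{2M}b^{pqM}$. Since $\Gamma(\theta)/(b^2\Gamma(a))=1/(b\,h(2\theta))$, this is \eqref{A:2} for $n=0$.

For $n\geq1$, let $t_1\downarrow0$ in \eqref{e:6} and use \eqref{d:3}. On the right, $i$ red points and $rM_0-1-i$ blue points lie below $t_1$. When $i$ increases by one, the order of vanishing changes by $2(i-qM_0)+3$. So the single value $i=qM_0-1$ dominates. The outer integrals are those of \eqref{e:6} for the points $t_2,\dots,t_n$, with $A$ replaced by $A':=A+\alpha_1+2\theta(qM_0-1)$, and the additional powers of the $t_j$ cancel. The inner integrals contribute
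\begin{equation*}
\frac{S^\theta_{qM_0-1}(A,\alpha_1+1)}{S^a_{qM_0-1}(bA,b\alpha_1+1)\,S^b_{pM_0}(bA+b-a,b\alpha_1+b-a)}=s_{M_0}(A,\alpha_1).
\end{equation*}
The equality holds because raising the second argument by one multiplies $S^\theta_{qM_0-1}(A,\alpha_1)$ and $S^a_{qM_0-1}(bA,b\alpha_1)$ by the same rational factor. Hence $C$ is $s_{M_0}(A,\alpha_1)$ times the constant for $n-1$ points and parameter $A'$. The two factors $h(A')$ cancel, and \eqref{A:2} follows by induction.

\end{document}
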